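\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\U{{\rm U}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\rk{\operatorname{rk}}
\def\D{{\mathcal D}}
\def\A{{\mathcal S}}
\def\OO{{\mathcal O}}

\title[On the large $N$ phase transition]{On the large $N$ phase transition of lattice gauge theory\\[4pt]
{\scriptsize Zeros of the partition function in every dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\U(N)$ lattice gauge theory undergoes, in every dimension, a phase transition in the sense of Yang and Lee as $N$ tends to infinity. For the Wilson action on any finite simply connected lattice, the zeros of the partition function accumulate at a positive value of the 't~Hooft coupling. For the heat kernel action, they enter every sector around the positive axis as soon as the second homotopy group of the lattice is not trivial. The simplest such lattice is the sphere of Douglas and Kazakov. In the presence of a Higgs field, we obtain a result which is uniform in the volume. No exact solution is used: the transition is forced by a term in $\log N$, present in the free energy at weak coupling and absent at strong coupling.
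\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

In 1980, Gross and Witten \cite{GW} and Wadia \cite{Wa} found that the strong and weak coupling regimes of planar lattice gauge theory with the Wilson action are separated, as the rank $N$ tends to infinity, by a phase transition. This transition disappears if the Wilson action is replaced by the heat kernel \cite{MO}, but Douglas and Kazakov showed in 1993 that another one then appears on the sphere \cite{DK}. Both discoveries rest on exact solutions, which exist only in two dimensions. The question which motivated them concerns dimensions three and four. The string description of a gauge theory is an expansion at strong coupling, its continuum limit lies at weak coupling, and one would like to know whether it is possible to pass from one to the other by an analytic continuation which is uniform in $N$. We show that it is not.

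Let us describe the models. A \emph{lattice} will be a finite, connected and simply connected two-dimensional cell complex, for instance a box in $\Z^d$ with its edges and plaquettes. A gauge field assigns a matrix of $\U(N)$ to each edge. By gauge invariance, we may take this matrix to be the identity along a spanning tree. There remain $m$ matrices $U=(U_e)$, and we assume that $m\geq 1$. The holonomy around each of the $n$ faces is a word $r_f$ in the $U_e^{\pm1}$. These words normally generate the free group, and $n-m$ is the rank of the second homotopy group of the lattice. With $\tr=\frac1N\Tr$ and $dU$ the Haar probability measure, Wilson's partition function is the entire function
\[
Z_N(\beta)=\int_{\U(N)^m}e^{-N^2\beta S(U)}\,dU,\qquad S=\sum_f\tr(2-r_f-r_f^{-1}).
\]
The coupling is strong when $\beta$ is small and weak when $\beta$ is large. Our main result reads as follows.

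\begin{theorem}\label{wilson}
For every lattice, there exist $0<\beta_0<\beta_1$ with the following property. For every $\delta>0$, there are $C,\theta>0$ such that, for every $M$ and for all but at most $CM^{1-\theta}$ integers $N\leq M$, the function $Z_N$ has a zero at distance less than $\delta$ from $[\beta_0,\beta_1]$.

In particular, there exist $\beta_c\in[\beta_0,\beta_1]$, integers $N_j\to\infty$ and complex numbers $z_j\to\beta_c$ such that $Z_{N_j}(z_j)=0$.
\end{theorem}

The transition cannot be circumvented by modifying the action on the way. We prove the same statement along every analytic path from $0$ to $\beta_1S$ in a finite-dimensional space of real polynomials in Wilson loops.

Let now $p_{N,T}$ be the density at time $T$ of the Brownian motion on $\U(N)$ associated with the scalar product $N\Tr(XY)$ on Hermitian matrices, and set
\[
Z^{\rm h}_N(T)=\int_{\U(N)^m}\prod_f p_{N,T}(r_f)\,dU .
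\]
This function is holomorphic on $\{\Re T>0\}$. For a box in $\Z^2$ it is identically $1$. For two faces glued along a loop it is $p_{N,2T}(1)$, the partition function of Douglas and Kazakov. What produces zeros turns out to be the topology of the sphere.

\begin{theorem}\label{heat}
Assume that $n>m$, as is the case for a box of dimension $d\geq3$. There exists $T_0>0$ such that, for every $\delta>0$ and every $M$ large enough, there is an integer $N\in[M,M^2]$ for which $Z^{\rm h}_N$ has a zero in $\{|T|>T_0,\ |\arg T|<\delta\}$.
\end{theorem}

When the theory at weak coupling is massive, our estimates do not depend on the volume. Consider a box $\Lambda\subset\Z^d$ and a Higgs field with values in $\U(N)$. In the unitary gauge, every edge carries a matrix and the partition function is
\[
Z_{\Lambda,N}(\beta,\kappa)=\int\exp\Big(-N^2\beta S(U)-N^2\kappa\sum_e\tr(2-U_e-U_e^{-1})\Big)\,dU .
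\]
For fixed $N$, the confinement regime and the Higgs regime are analytically connected \cite{OS,FS}. The next result shows that no such connection is uniform in $N$.

\begin{theorem}\label{higgs}
For every $d\geq2$, there exists $\kappa_1$ with the following property. Let $(\beta(z),\kappa(z))_{z\in[0,1]}$ be a real analytic path from $(0,0)$ to a point where $\kappa\geq\kappa_1$ and $0\leq\beta\leq\frac{\kappa}{48d}$. There is $z_0>0$ and, for every small $\delta>0$, there are $C,\theta>0$, all independent of $\Lambda$, such that for all but at most $CM^{1-\theta}$ integers $N\leq M$, the function $z\mapsto Z_{\Lambda,N}(\beta(z),\kappa(z))$ has a zero at distance less than $\delta$ from $[z_0,1]$.
\end{theorem}

Let us be clear about what is not proved. Our transitions are accumulations of zeros, as in \cite{YL}. We do not show that $\lim N^{-2}\log Z_N$ has a singularity, let alone of which order. For $d\geq 3$ and at intermediate couplings, this limit is not even known to exist. In Theorem \ref{wilson}, our value of $\beta_1$ grows with the lattice. In Theorem \ref{heat}, we do not exclude that the zeros which we find escape to infinity.

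In two dimensions, much more is known. The zeros of the Gross--Witten model were studied by K\"olbig and R\"uhl \cite{KR}. Rigorous treatments of the sphere are due to Boutet de Monvel and Shcherbina \cite{BMS}, Liechty and Wang \cite{LW}, and L\'evy and Ma\"\i da \cite{LM}, whose paper was the starting point of the present one. In dimensions three and four, transitions are observed in simulations \cite{BT,LTW}, but we know of no proof in the literature that zeros approach the real axis as $N$ grows.

Several of our ingredients have a history. The term $-\frac1{12}\log N$ is familiar in the Gross--Witten model (see \cite{Go}), and its origin in the volume of the unitary group was stressed, in another context, by Ooguri and Vafa \cite{OV}. This volume also appears in Chatterjee's formula for the free energy at fixed $N$ and $\beta\to\infty$ \cite{Ch16}. The expansion at strong coupling is due to Guionnet and Novak \cite{GN} and, for orthogonal lattice gauge theory, to Chatterjee and Jafarov \cite{CJ}. We derive it again, by a variant of the contraction argument of \cite{Ch19}, because we need the same lemma at weak coupling. The relation between domains free of zeros and large $N$ expansions is a theme of \cite{GGN}. Our contribution is to show that the logarithm obstructs analytic continuation, and to control the weak coupling regime precisely enough to exhibit it.

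Throughout, $\|\cdot\|$ is the operator norm, and $\|\cdot\|_1$, $\|\cdot\|_2$ are the unnormalised trace and Hilbert--Schmidt norms. The constants $C,c>0$ change from line to line and never depend on $N$.

\section{The model with one plaquette}

It is instructive to look first at the case $m=n=1$, $r=U$, where the mechanism of the proof can be read on explicit formulas.

\subsection{The volume of the unitary group}
Let us say that a sequence $(h_N)$ \emph{has a topological expansion} if there are numbers $h^{(g)}$ such that, for every $k\geq0$,
\[
h_N=\sum_{g<k}N^{2-2g}h^{(g)}+O(N^{2-2k}).
\]
When $h_N$ depends on a parameter, we ask that the constants be uniform in it.

For one plaquette, the critical point is $\beta=\frac12$, and
\[
\log Z_N(\beta)=\begin{cases}N^2(\beta^2-2\beta)+o(1)&\text{if }\beta<\frac12,\\[2pt]
-N^2\big(\frac12\log2\beta+\frac34\big)-\frac1{12}\log N+O(1)&\text{if }\beta>\frac12.\end{cases}
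\]
We will not use these formulas, but the logarithm has an explanation which is not specific to one plaquette. At weak coupling the integral is almost Gaussian, and it remembers the group only through the normalisation of the Haar measure. For the scalar product $N\Tr(XY)$, the volume of $\U(N)$ is
\[
e^{v_N}=\frac{N^{N^2/2}(2\pi)^{N(N+1)/2}}{1!\,2!\cdots(N-1)!},
\]
and the classical expansion of the Barnes function says that
\begin{equation}\label{barnes}
v_N-\tfrac1{12}\log N\ \text{ has a topological expansion.}
\end{equation}

\subsection{An obstruction to analytic continuation}
Although it is very small compared to $N^2$, such a logarithm cannot appear unless zeros come close to the real axis.

\begin{proposition}\label{obstruction}
Let $I$ be a compact interval, $I_0\subset I$ an interval of positive length, $z_1\in I$, and let $\Omega_\delta$ be the $\delta$-neighbourhood of $I$ in $\C$. Let $Z_N$ be holomorphic functions on $\Omega_\delta$, positive on $I$, with $|Z_N|\leq e^{CmN^2}$, and set $h_N=\frac1m\log Z_N$ on $I$. Assume that $h_N$ has a topological expansion on $I_0$, and that $h_N(z_1)+\frac1{12}\log N$ has one.

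Then at most $C'M^{1-\theta}$ of the functions $Z_N$, $N\leq M$, have no zero in $\Omega_\delta$. The constants $C',\theta>0$ depend only on $I$, $I_0$, $\delta$ and the constants in the assumptions.
\end{proposition}

\begin{proof}
Call $N$ exceptional if $Z_N$ has no zero in $\Omega_\delta$. In this case $h_N$ extends holomorphically to $\Omega_\delta$, with $\Re h_N\leq CN^2$. As $h_N=O(N^2)$ on $I_0$, the Borel--Carath\'eodory inequality, applied along a chain of discs, gives $|h_N|\leq CN^2$ on $\Omega_{\delta/2}$. By the two-constants theorem \cite{Ra}, there is $\theta\in(0,1)$ such that every bounded holomorphic function $g$ on $\Omega_{\delta/2}$ satisfies
\begin{equation}\label{twoconstants}
\sup_I|g|\leq\Big(\sup_{I_0}|g|\Big)^{\theta}\Big(\sup_{\Omega_{\delta/2}}|g|\Big)^{1-\theta}.
\end{equation}
Fix an integer $k>2/\theta$. Suppose that $[M,2M]$ contains exceptional integers $N_0,\dots,N_k$ at mutual distances at least $M^{1-\theta}$. Set $x_j=(M/N_j)^2\in[\frac14,1]$ and consider the divided difference
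\[
g(z)=\sum_{j=0}^k\frac{x_j\,h_{N_j}(z)}{\prod_{i\neq j}(x_j-x_i)} .
\]
Its coefficients are $O(M^{\theta k})$, so that $g=O(M^{\theta k+2})$ on $\Omega_{\delta/2}$. A divided difference of order $k$ kills polynomials of degree less than $k$, hence here the first $k$ terms of a topological expansion. Thus $g=O(M^{\theta k+2-2k})$ on $I_0$, and \eqref{twoconstants} yields $g(z_1)=O(M^{2-\theta k})=o(1)$.

On the other hand, $g(z_1)$ is, up to $o(1)$, the divided difference of $\frac1{24}x\log x$. By the mean value theorem, this has modulus at least $\frac1{24k^2}$, a contradiction for large $M$. The exceptional integers of $[M,2M]$ are therefore covered by $k$ intervals of length $2M^{1-\theta}$, and it remains to sum over dyadic intervals.
\end{proof}

\section{Loop equations on the unitary group}

We will obtain topological expansions at both ends from the same equations.

\subsection{Integration by parts}
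Let $\partial_e$ be the derivation defined on words by $\partial_eU_e=1\otimes U_e$, $\partial_eU_e^{-1}=-U_e^{-1}\otimes1$ and $\partial_eU_{e'}^{\pm1}=0$ for $e'\neq e$. If $\partial_eW=\sum a\otimes b$, set $\D_e\tr W=\sum ba$, and extend $\D_e$ to products of traces by the Leibniz rule. Let $\A$ be a real-valued polynomial in traces of words, and $\E$ the expectation for the density proportional to $e^{-N^2\A}$. For every word $W$ and every product of traces $G$,
\begin{equation}\label{loop}
\E[\tr(W\D_e\A)\,G]=\E[(\tr\otimes\tr)(\partial_eW)\,G]+N^{-2}\,\E[\tr(W\D_eG)].
\end{equation}
To see this, apply to $\Tr(E_{ba}W)\,Ge^{-N^2\A}$ the complex invariant vector field which sends $U_e$ to $E_{ab}U_e$, where $E_{ab}$ is a matrix unit, then integrate and sum over $a$ and $b$.

\subsection{A contraction on strings}
Given a finite alphabet, a \emph{string} is a finite sequence $s=(w_1,\dots,w_p)$ of non-empty words. It stands for $\tr w_1\cdots\tr w_p$, so that empty words are to be deleted, and the empty string $\varnothing$ stands for $1$. Let $|s|$ be the total length of $s$. Set $\varphi(0)=1$ and $\varphi(l)=200^{l-1}/l^2$ for $l\geq1$, a non-decreasing sequence. For $t\in[2,3]$, we define the weight of a string and the norm of a function $u$ on strings by
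\[
\Phi_t(s)=t^{|s|}\prod_i\varphi(|w_i|),\qquad[u]_t=\sup_s\frac{|u(s)|}{\Phi_t(s)}.
\]
A \emph{trace series} $R$ is a linear combination of monomials $w_0\tr w_1\cdots\tr w_p$. We denote by $|R|$ the sum of the moduli of its coefficients, each multiplied by $600$ to the power of the total degree. The three terms of \eqref{loop} correspond to three operations on strings.

\smallskip
(a) \emph{Deformation.} Replacing $w_1$ by the product of $R$ with a word of length at most $|w_1|$ gives a combination of strings of total weight at most $|R|\Phi_t(s)$.

(b) \emph{Splitting.} Since $\sum_{0<i<l}i^{-2}(l-i)^{-2}\leq14l^{-2}$, we have
\[
\sum_{0<i<l}\varphi(i)\varphi(l-i)\leq0.07\,\varphi(l),\qquad\sum_{0\leq i\leq l}\varphi(i)\varphi(l-i)\leq3\,\varphi(l).
\]
Moreover, $\varphi(l-2)\leq0.02\,\varphi(l)$.

(c) \emph{Merger.} We have $\varphi(i+j)\leq200j^2\varphi(i)\varphi(j)$ for $j\geq 1$. Suppose that $Bu(s)$ is a combination, with bounded coefficients, of the values of $u$ at $O(|s|)$ strings, each obtained by merging two words of $s$ without increasing the length. Then $|Bu(s)|\leq C|s|^3\Phi_t(s)[u]_t$, so that
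\begin{equation}\label{merger}
[Bu]_{t'}\leq C(t'-t)^{-3}[u]_t\qquad(2\leq t<t'\leq3).
\end{equation}

\begin{lemma}\label{contraction}
Let $u_N$ be functions on strings with $|u_N|\leq1$ and
\[
u_N={\bf1}_\varnothing+Au_N+N^{-2}Bu_N+\varepsilon_N .
\]
Assume that the operators $A$ and $B$ do not depend on $N$, that $[Au]_t\leq\frac12[u]_t$ for all $t\in[2,3]$, that \eqref{merger} holds, and that $[\varepsilon_N]_2=O(N^{-k})$ for every $k$. Then $N^2u_N$ has a topological expansion in the norm $[\,\cdot\,]_3$, with constants which depend only on those of the assumptions.
\end{lemma}

\begin{proof}
With $L=(1-A)^{-1}$, we have
\[
u_N=\sum_{g<k}N^{-2g}(LB)^gL({\bf1}_\varnothing+\varepsilon_N)+N^{-2k}(LB)^ku_N .
\]
Since $[u_N]_2\leq1$, it suffices to increase $t$ by $1/k$ at each occurrence of $B$.
\end{proof}

\subsection{The free energy at strong coupling}
Here the letters are the $U_e^{\pm1}$.

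\begin{proposition}\label{strong}
If $|\D_e\A|\leq\frac14$ for all $e$, then $\log\int e^{-N^2\A}dU$ has a topological expansion, whose constants are bounded by universal multiples of $|\A|$.
\end{proposition}

\begin{proof}
Let $u_N(s)$ be the expectation of the string $s$. Suppose that $w_1$ has length $l$ and begins with $U_e$, and apply \eqref{loop} with $W=w_1$ and $G=\tr w_2\cdots\tr w_p$. The first letter of $w_1$ contributes $u_N(s)$ to the right-hand side. The other occurrences of $U_e$ split $w_1$ into two non-empty words. The occurrences of $U_e^{-1}$ split it, after a cyclic cancellation with the first letter, into two words of total length $l-2$. If $w_1$ begins with $U_e^{-1}$, we move this letter to the end and argue symmetrically. Lemma \ref{contraction} applies, since $\varepsilon_N=0$ and the norm of $A$ is at most $\frac14+0.07+0.06$. It applies uniformly to the actions $a\A$, $a\in[0,1]$, and $\log\int e^{-N^2\A}dU=-N^2\int_0^1\E_{a\A}[\A]\,da$.
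\end{proof}

\section{The weak coupling regime}

\subsection{Strategy and statement of the results}
We need the free energy up to a bounded error, at a coupling which is large but independent of $N$. It is easy to see that most eigenvalues of $U_e$ are then close to $1$. The difficulty is to show that all of them are, although the action may have local minima other than the identity. Once this is done, the loop equations take over.

Let us first bring the heat kernel into the same form as the Wilson action. If $V\in\U(N)$ has eigenangles $\vartheta\in(-\pi,\pi]^N$, Poisson summation gives the classical formula (see \cite{MO,Fr})
\begin{equation}\label{poisson}
p_{N,T}(V)=c_{N,T}\sum_{x\in\vartheta+2\pi\Z^N}\frac{e^{-\frac N{2T}|x|^2}}{\sigma(x)},\qquad\sigma(x)=\prod_{i<j}\frac{\sin\frac{x_j-x_i}2}{\frac{x_j-x_i}2},
\end{equation}
where $c_{N,T}=e^{v_N}(2\pi T)^{-N^2/2}e^{T(N^2-1)/24}$.

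\begin{lemma}\label{kernel}
Let $T$ be small enough. Assume that exactly $k$ eigenangles of $V$ lie outside $[-\frac12,\frac12]$, and let $\vartheta'$ be the list of the others. Then
\[
p_{N,T}(V)\leq2\,T^{-CNk}\,c_{N,T}\,\frac{e^{-\frac N{2T}|\vartheta|^2}}{\sigma(\vartheta')}.
\]
If $k=0$, the reverse inequality holds with $\frac12$ instead of $2$.
\end{lemma}

We now consider three densities of the form $w_\beta={\bf1}_\OO\,e^{-N^2(\beta S+J)}$ on $\U(N)^m$.

\smallskip
(W) $S$ is the Wilson action, $J=0$ and $\OO=\U(N)^m$.

(K) $\OO=\{\max_e\|U_e-1\|\leq\eta_0\}$ and, writing $r_f=e^{iX_f}$ on $\OO$,
\[
S=\sum_f\tr X_f^2,\qquad J=N^{-2}\sum_f\log\sigma({\rm spec}\,X_f).
\]
The functions $S$ and $J$ are trace series in the $U_e^{\pm1}-1$ with coefficients independent of $N$. We choose $\eta_0$ so small that these series converge geometrically, and that $\|X_f\|\leq\frac12$, on $\OO$. This model approximates the heat kernel at time $T=\frac1{2\beta}$.

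(H) The index $e$ runs over all $m$ edges of a box of $\Z^d$, $J=0$, $\OO=\U(N)^m$, and
\[
S=\sum_e\tr(2-U_e-U_e^{-1})+\gamma\sum_f\tr(2-r_f-r_f^{-1}),\qquad0\leq\gamma\leq\tfrac1{48d}.
\]
Here $\beta$ plays the role of $\kappa$, and all constants will be independent of the box.

\smallskip
Let $b_{fe}$ be the total exponent of $U_e$ in $r_f$. In cases (W) and (K), set $Q=b^{\sf T}b$. This matrix is positive definite because the lattice is simply connected. In case (H), set $Q=1+\gamma b^{\sf T}b$. The rows of $\gamma b^{\sf T}b$ have $\ell^1$ norm at most $\frac16$, so that those of $Q^{-1}$ have $\ell^1$ norm at most $2$. Finally, set
\[
\rho=\beta^{-2/5}.
\]

\begin{lemma}\label{outliers}
Let $\beta$ be large enough. Under the probability measure proportional to $w_\beta$ in each of the three cases, and under the one proportional to $\prod_fp_{N,1/(2\beta)}(r_f)$, we have for every $e$ and every $N$
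\[
{\mathbb P}\big(\|U_e-1\|>\rho/2\big)\leq e^{-c\beta^{1/5}N}.
\]
\end{lemma}

\begin{proposition}\label{weak}
In each of the three cases, and for $\beta$ large enough, the sequence $\frac1m\log\int w_\beta\,dU+\frac1{12}\log N$ has a topological expansion.
\end{proposition}

\subsection{The heat kernel at small time}

\begin{proof}[Proof of Lemma \ref{kernel}]
By continuity, we may assume that the eigenangles are distinct. Set $g(z)=e^{-Nz^2/2T}$ and, for a polynomial $P$,
\[
\widehat P(z)=\sum_{l\in\Z}(-1)^{(N-1)l}P(z+2\pi l)\frac{g(z+2\pi l)}{g(z)}.
\]
For any monic polynomials $P_j$ of degrees $j=0,\dots,N-1$, \eqref{poisson} reads
\[
p_{N,T}(V)=c_{N,T}\prod_ig(\vartheta_i)\;\frac{\det\widehat P_j(\vartheta_i)}{\prod_{i<j}2\sin\frac{\vartheta_j-\vartheta_i}2}.
\]
Let $\Pi$ be the monic polynomial with roots $\vartheta'$. We take $P_j=z^j$ for $j<N-k$ and $P_j=z^{j-N+k}\Pi$ otherwise, so that $|P_j(z)|\leq(1+|z|)^N$. Observe that
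\[
|g(z+2\pi l)/g(z)|\leq\exp\big(-\tfrac{2\pi N}T|l|(\pi|l|-|\Re z|)\big).
\]
Hence $|\widehat P_j-P_j|\leq e^{-2N/T}$ for $|z|\leq2$, and $|\widehat P_j|\leq C^N$ within distance $T$ of $[-\pi,\pi]$. By Hermite's integral formula on the circle $|z|=2$, the polynomial which interpolates $\widehat P_j-P_j$ at $\vartheta'$ has coefficients smaller than $e^{-N/T}$. The rows of our determinant which correspond to $\vartheta'$ thus form the product of the Vandermonde matrix of $\vartheta'$ by a matrix whose entries are within $e^{-N/T}$ of those of $(I_{N-k}\ \ 0)$. This settles the case $k=0$. In general, Hadamard's inequality bounds the determinant by $2C^{Nk}$ times the modulus of the Vandermonde determinant of $\vartheta'$.

This bound persists if each of the $k$ other angles moves on a complex circle of radius $T$ around its value, and $\prod|g(\vartheta_i)|$ then changes by a factor at most $C^{Nk}$. Since $p_{N,T}$ is an entire function of the angles, $\log p_{N,T}(V)$ is at most the average of $\log|p_{N,T}|$ over these circles. At most $Nk$ of the sines involve a moving angle, and for each of them the average of $\log|2\sin|$ is at least $\log(cT)$, by Jensen's formula. The result follows.
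\end{proof}

\subsection{The absence of outliers}
We first show that eigenvalues far from $1$ can be removed by a modification of small rank which lowers the action. In case (W), let $\psi(x)=x$. For the heat kernel, let $\psi(x)=4\arcsin^2(\sqrt x/2)=x+\frac{x^2}{12}+\cdots$, a series with non-negative coefficients which converges on $[0,4]$. Set
\[
F(V)=\Tr\psi\big((V-1)^*(V-1)\big),\qquad H(U)=\sum_fF(r_f(U)).
\]
Then $H=NS$ on $\OO$. In the second case, $F(V)=|\vartheta|^2$ for every unitary $V$.

\begin{lemma}\label{surgery}
Let $\eta>0$ be small enough and $U\in\U(N)^m$. Let $P$ be the spectral projection of $\sum_e(U_e-1)^*(U_e-1)$ on $(\eta^2,\infty)$, and $k$ its rank. There exists $\tilde U\in\U(N)^m$ such that
\[
\|\tilde U_e-1\|\leq2\eta,\qquad\rk(U_e-\tilde U_e)\leq3k,\qquad H(\tilde U)\leq H(U)-c\eta^2k.
\]
\end{lemma}

\begin{proof}
Set $P'=1-P$. We have $\|(U_e^{\pm1}-1)P'\|\leq\eta$, so that the off-diagonal blocks $PU_e^{\pm1}P'$ and $P'U_e^{\pm1}P$ have norm at most $\eta$ and rank at most $k$. Let $W_e$ be the unitary factor in the polar decomposition of $P'U_eP'$, on the range of $P'$. Then $W_e-P'U_eP'$ has norm at most $\eta^2$ and rank at most $k$. We set $\tilde U_e=P+W_e$, and the first two properties hold.

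Let $a$ be a fixed word. Inserting $P+P'$ between its letters, we find
\begin{equation}\label{blocks}
\|P'a(U)P\|\leq C\eta,\qquad\|P'(a(U)-a(\tilde U))P'\|_1\leq C\eta^2k.
\end{equation}
Indeed, every term of $P'a(U)P'$ in which $P$ appears contains two off-diagonal blocks.

Set $D_f=r_f(U)-r_f(\tilde U)$. The function $F(V)-\|V-1\|_2^2$ is convex on the set of matrices $\{\|V-1\|\leq2\}$. The gradient $G_f$ of $F$ at $r_f(\tilde U)$ satisfies $G_f=P'G_fP'$ and $\|G_f\|\leq C\eta$. Hence
\begin{equation}\label{gain}
H(U)-H(\tilde U)\geq\sum_f\big(\|D_f\|_2^2+\Re\Tr(G_f^*D_f)\big)\geq\sum_f\|D_f\|_2^2-C\eta^3k.
\end{equation}

We now use simple connectedness. Each $U_e$ is a fixed product of words $V_i$ of the form $a^{-1}r_f^{\pm1}a$, and $\|(V_1\cdots V_l-1)P\|_2\leq\sum_i\|(V_i-1)P\|_2$. By \eqref{blocks},
\[
\|(V_i-1)P\|_2=\|(r_f(U)-1)a(U)P\|_2\leq\|D_f\|_2+\|(r_f(\tilde U)-1)P'a(U)P\|_2\leq\|D_f\|_2+C\eta^2\sqrt k.
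\]
Therefore
\[
\eta^2k\leq\sum_e\|(U_e-1)P\|_2^2\leq C\sum_f\|D_f\|_2^2+C\eta^4k,
\]
which together with \eqref{gain} concludes the proof.
\end{proof}

Modifications of small rank have little entropy, in the following sense.

\begin{lemma}\label{net}
Let $w$ be a probability density on $\U(N)^m$, $\beta\geq 1$ and $j\geq1$. Assume that for each $U$ in an event $E$ there is $\tilde U$ with $\rk(U_e-\tilde U_e)\leq j$, such that $w(U)\leq e^{-Nx}w(U')$ whenever $\rk(U'_e-\tilde U_e)\leq2j$ and $\|U'_e-\tilde U_e\|\leq1/\beta$ for all $e$. Then ${\mathbb P}(E)\leq(C\beta)^{4mNj}e^{-Nx}$.
\end{lemma}

\begin{proof}
A unitary matrix $R$ with $\rk(R-1)\leq j$ can be written $1+XY^*$, where $X$ and $Y$ are $N\times j$ matrices of norm at most $2$. The set of these matrices thus contains a $1/\beta$-net $\mathcal N$ of cardinality at most $(C\beta)^{4Nj}$. Approximating each $\tilde U_eU_e^{-1}$ by an element of $\mathcal N$, we get ${\bf1}_E(U)w(U)\leq e^{-Nx}\sum_{R\in\mathcal N^m}w(RU)$. We integrate, using the invariance of the Haar measure.
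\end{proof}

\begin{proof}[Proof of Lemma \ref{outliers}]
Set $\eta=\rho/2$, so that $\beta\eta^2=\frac14\beta^{1/5}$ is much larger than $\log\beta$.

\emph{Step 1: pure gauge theories.} Let $w$ be the density (W), the density (K), or the product of heat kernels. We claim that if $\|U'_e-1\|\leq\eta_0$ and $\rk(U_e-U'_e)\leq j$ for all $e$, with $j\geq1$, then
\begin{equation}\label{compare}
w(U)\leq\beta^{CNj}e^{-\beta N(H(U)-H(U'))}w(U').
\end{equation}
For (W) there is nothing to prove. In the other cases, $r_f(U)-r_f(U')$ has rank at most $Cj$. By interlacing, the numbers of eigenvalues of these two unitary matrices in any arc differ by at most $Cj$. Thus $r_f(U)$ has at most $Cj$ eigenangles outside $[-\frac12,\frac12]$. Moreover, the two values of $\log\sigma(\vartheta')$ differ by $O(Nj)$, for they are double sums of a smooth function over $[-\frac12,\frac12]^2$. Now \eqref{compare} follows, with the help of Lemma \ref{kernel} in the case of the heat kernel.

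Let $E_k$ be the event that the projection $P$ of Lemma \ref{surgery} has rank $k\geq1$. We apply Lemma \ref{net} with $j=3k$. Near the identity the gradient of $H$ is bounded in operator norm, so that $H(U')\leq H(\tilde U)+Ck/\beta$. We obtain
\[
{\mathbb P}(E_k)\leq\exp\big(Nk(C\log\beta-c\beta^{1/5})\big).
\]
We sum over $k\geq1$, and observe that $P=0$ implies $\|U_e-1\|\leq\eta$ for all $e$.

\emph{Step 2: the Higgs model.} Call two edges neighbours if they share a plaquette. Let $x$ be the maximum of $\|U_{e'}-1\|$ over the neighbours of $e$. Given the other matrices, $U_e$ has a density proportional to $\exp(2a\beta N\Re\Tr(K^*U_e))$, where $1\leq a\leq2$ and $\|K-1\|\leq6d\gamma x\leq x/8$.

Suppose that $U_e$ has a unit eigenvector $v$ with an eigenvalue $\zeta$ such that $|1-\zeta|>\max(\eta,x/2)$. Replacing $U_e$ by the unitary matrix $U_e+(1-\zeta)vv^*$ increases $2\Re\Tr(K^*U_e)$ by at least $|1-\zeta|^2-\frac x4|1-\zeta|\geq\eta^2/2$. By Lemma \ref{net} with $m=j=1$, we thus have $\|U_e-1\|\leq\max(\eta,x/2)$ outside an event of probability $e^{-c\beta^{1/5}N}$. If this inequality holds for the $O(\log^d\beta)$ edges within $\log_2(2/\eta)$ steps of $e$, then iterating it gives $\|U_e-1\|\leq\eta$.
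\end{proof}

\subsection{The free energy at weak coupling}

\begin{proof}[Proof of Proposition \ref{weak}]
All estimates below are uniform in large $\beta$.

\emph{Step 1: new letters.} Our alphabet now consists of $Y_e=(U_e-1)/\rho$ and $Y_e^*$. They satisfy
\begin{equation}\label{letters}
Y_e^*=-Y_e-\rho Y_e^*Y_e,\qquad\rho\,\partial_eY_e=1\otimes(1+\rho Y_e),\qquad\rho\,\partial_eY_e^*=-(1+\rho Y_e^*)\otimes1.
\end{equation}
By the first relation, $r_f^{\pm1}-1=\pm\rho\sum_eb_{fe}Y_e$ up to terms of order $\rho^2$, and the same holds for the cyclic conjugates of $r_f$. Consequently,
\begin{align}
\beta S&=-\beta\rho^2\sum_{e,e'}Q_{ee'}\tr(Y_eY_{e'})+\beta\rho^3R,\label{taylorS}\\
\D_e(\beta S+J)&=-2\beta\rho\Big(\sum_{e'}Q_{ee'}Y_{e'}+\rho R_e\Big),\label{taylorD}
\end{align}
with trace series such that $|R|\leq Cm$ and $|R_e|\leq C$. We used $\beta\rho^2\geq1$ to absorb $\D_eJ$ into $R_e$.

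\emph{Step 2: the loop equations.} Let $u_N(s)$ be the expectation of the string $s$ multiplied by the indicator that all its letters have norm at most $1$. Then $|u_N|\leq1$. Suppose that $w_1=Y_eW$ and let $G=\tr w_2\cdots\tr w_p$. We apply \eqref{loop} to an edge $e'$, multiply by $(Q^{-1})_{ee'}$ and sum over $e'$. In view of \eqref{taylorD}, this gives
\begin{multline}\label{weakloop}
\E[\tr(Y_eW)G]=-\sum_{e'}(Q^{-1})_{ee'}\Big(\rho\,\E[\tr(WR_{e'})G]\\
+\frac{\E[(\tr\otimes\tr)(\rho\,\partial_{e'}W)G]+N^{-2}\E[\tr(W\rho\,\D_{e'}G)]}{2\beta\rho^2}\Big),
\end{multline}
where we want to read each expectation as a combination of values of $u_N$.

To justify this, we insert before integrating by parts a Lipschitz function of $\max\|Y_{e''}\|$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, the maximum being over $e'$ and the edges of $s$. There is then no boundary term in case (K). The derivative of this cut-off, and its replacement by the indicators which define $u_N$, only matter on the event that $\|Y_{e''}\|>\frac12$ for one of $C|s|$ edges. On this event the integrands are bounded by $|s|(N\beta)^C$. By Lemma \ref{outliers}, \eqref{weakloop} holds for $u_N$ up to an error $|s|^2(N\beta)^Ce^{-c\beta^{1/5}N}$, which is $O(2^{|s|}\beta^{-1}N^{-k})$ for every $k$.

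If $w_1$ begins with $Y_e^*$, we use the first relation of \eqref{letters} and apply \eqref{weakloop} to its first term. By (a), (b) and (c), we obtain an equation of the form required by Lemma \ref{contraction}, where $A$ has norm at most $C\rho+C(\beta\rho^2)^{-1}\leq\frac12$. Thus $N^2u_N$ has a topological expansion, uniformly in $\beta$.

\emph{Step 3: integration from infinity.} The loop equation with $W=Y_e$ and $G=1$ gives, with the same conventions and the same error,
\[
-\beta\rho^2\sum_{e'}Q_{ee'}\E[\tr(Y_eY_{e'})]=\tfrac12+\tfrac\rho2\,\E[\tr Y_e]+\beta\rho^3\,\E[\tr(Y_eR_e)].
\]
We sum over $e$ and use \eqref{taylorS}. As $\rho\leq\beta\rho^3=\beta^{-1/5}$, we find
\[
N^2\big(\beta\,\E[S]-\tfrac m2\big)=m\beta^{-1/5}a_N(\beta),
\]
where $a_N(\beta)$ has a topological expansion, uniformly in $\beta$. The left-hand side is $-\beta\frac d{d\beta}\log\big(\beta^{mN^2/2}\int w_\beta\big)$.

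The action $S$ vanishes only at $U=1$, and so does $J$ there. For fixed $N$, Laplace's method thus gives
\[
\lim_{\beta\to\infty}\beta^{mN^2/2}\int w_\beta\,dU=\pi^{mN^2/2}(\det Q)^{-N^2/2}e^{-mv_N}.
\]
Altogether,
\[
\frac1m\log\int w_\beta\,dU=\frac{N^2}2\Big(\log\frac\pi\beta-\frac{\log\det Q}m\Big)-v_N+\int_\beta^\infty a_N(y)\,y^{-6/5}\,dy,
\]
and the result follows from \eqref{barnes}.
\end{proof}

\section{The phase transition}

\subsection{The Wilson action}

\begin{proof}[Proof of Theorem \ref{wilson}]
Choose $\beta_1$ for which Proposition \ref{weak} holds in case (W). Let $(\A_z)_{z\in[0,1]}$ be an analytic path from $0$ to $\beta_1S$ in a finite-dimensional space of real polynomials in traces, for instance $\A_z=z\beta_1S$. On a complex neighbourhood of $[0,1]$, the function $\int e^{-N^2\A_z}dU$ is holomorphic and bounded by $e^{CN^2}$. Choose $z_0\in(0,\frac12)$ such that $|\D_e\A_z|\leq\frac14$ for all $e$ and all $z\in[0,2z_0]$. By Propositions \ref{strong} and \ref{weak}, we can apply Proposition \ref{obstruction} with $I=[z_0,1]$, $I_0=[z_0,2z_0]$ and $z_1=1$. This proves the first assertion, with $\beta_0=z_0\beta_1$. The second follows by letting $\delta$ tend to $0$ and extracting a convergent sequence of zeros.
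\end{proof}

\begin{proof}[Proof of Theorem \ref{higgs}]
We argue in the same way, using case (H) at $z=1$. The action satisfies $|\D_e\A_z|\leq C|z|$ and $|\A_z|\leq Cm$, where $C$ does not depend on the box. Hence $z_0$ and all the constants in the assumptions of Proposition \ref{obstruction} are independent of $\Lambda$.
\end{proof}

\subsection{The heat kernel action}
Proposition \ref{strong} does not apply to the heat kernel. We replace it by an expansion which holds only for $T$ of order $\log N$, but is accurate enough to make up for the longer distance to weak coupling. The use of rational functions of $N$ and of Markov's inequality is borrowed from the polynomial method of \cite{CGTV}. Let $\mathcal L_k$ be the space of Laurent polynomials $\sum_{|j|\leq k}a_jN^j$.

\begin{lemma}\label{largeT}
There exists $K$, depending only on the lattice, with the following property. Let $M$ be large, $1\leq k\leq M^{1/10}$ and $T\geq K\log M$. Then some element of $\mathcal L_k$ differs from $\log Z_N^{\rm h}(T)$ by at most $C2^{-k}$ at all integers $N\in[M,M^2]$.
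\end{lemma}

\begin{proof}
We have $p_{N,T}=\sum_\lambda e^{-Tc_2(\lambda)/2}\chi_\lambda(1)\chi_\lambda$, where $\lambda=(\lambda_1\geq\dots\geq\lambda_N)\in\Z^N$ and
\[
c_2(\lambda)=\frac1N\sum_i\lambda_i^2+\frac1N\sum_{i<j}(\lambda_i-\lambda_j).
\]
Set $q=\lambda_{\lceil N/2\rceil}$ and write $\lambda=q+(\mu_1,\mu_2,\dots,-\nu_2,-\nu_1)$, where $\mu$ and $\nu$ are partitions. Let $\|\lambda\|=|q|+|\mu|+|\nu|$. The first term of $c_2(\lambda)$ is at least $|q|/2$. Keeping only the pairs $i\leq\lceil N/2\rceil\leq j$, the second is at least $(|\mu|+|\nu|)/2$. Thus $c_2(\lambda)\geq\|\lambda\|/2$. Moreover, $|\chi_\lambda|\leq N^{\|\lambda\|}$.

Expand $Z_N^{\rm h}(T)$ as a sum over families $(\lambda_f)$, and let $t=\sum_f\|\lambda_f\|$. At most $C^t$ families correspond to a given $t$. If $K$ is large, those with $t>k$ therefore contribute at most $2^{-k}$.

Now fix triples $(q_f,\mu_f,\nu_f)$ with $1\leq t\leq k$, and let $N$ vary. By Koike's formula \cite{Ko},
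\[
\chi_\lambda(V)=\det(V)^q\sum_\xi(-1)^{|\xi|}s_{\mu/\xi}(V)\,s_{\nu/\xi'}(V^{-1}).
\]
Hence $\prod_f\chi_{\lambda_f}(r_f)$ is a product of powers of the $\det U_e$ and of a polynomial in unnormalised traces, independent of $N$, of degree at most $Ct$, whose coefficients have total modulus at most $(Ct)^{Ct}$. If one of the determinants appears with a non-zero exponent, then the integral vanishes, as one sees by multiplying $U_e$ by a phase. Otherwise, Weingarten's formula \cite{CS} expresses the integral of each monomial as a sum of at most $(Ct)^{Ct}$ terms. Each is a power $N^j$, with $0\leq j\leq Ct$, times a product of values of the functions
\[
{\rm Wg}(\pi,N)=\frac1{D!}\sum_{\alpha\vdash D}\frac{\chi^\alpha(1)\chi^\alpha(\pi)}{\prod_{(i,j)\in\alpha}(N+j-i)},\qquad\pi\in\mathfrak S_D,\quad D\leq Ct.
\]
These are bounded by $1$ for complex $N$ with $|N|\geq D$. The dimensions $\chi_{\lambda_f}(1)$ are polynomials in $N$, given by the same formula of Koike. Finally, $c_2(\lambda)=q^2+|\mu|+|\nu|+a/N$, where $a=O(\|\lambda\|^2)$ does not depend on $N$.

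The contribution of our family thus extends to a holomorphic function of $N$ on the annulus $M/4\leq|N|\leq4M^2$, bounded by $M^{Ct}e^{-Tt/4}$. For large $K$, we conclude that $Z_N^{\rm h}(T)=\zeta(N)+O(2^{-k})$, where $\zeta$ is holomorphic and $|\zeta-1|\leq\frac14$ on this annulus. It remains to truncate the Laurent series of $\log\zeta$.
\end{proof}

The logarithm, on the contrary, cannot be approximated in this way.

\begin{lemma}\label{laurent}
Let $C_0>0$. If $M$ is large enough and $1\leq k\leq M^{1/10}$, then no $P\in\mathcal L_k$ satisfies $|P(N)-\log N|\leq C_0$ at all integers $N\in[M,M^2]$.
\end{lemma}

\begin{proof}
Suppose that $P$ does. On an interval $[x,x+x/k]\subset[M,M^2]$, the function $N^k$ varies by a factor at most $e$. By Markov's inequality, the derivative of the polynomial $N^kP(N)$ is bounded there by $8k^3/M$ times its supremum. It follows that $|P|\leq C\log M$ on the whole of $[M,M^2]$.

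Let $\mathcal G$ be the Green function of the complement of this interval, with pole at infinity. The map $z\mapsto M^3/z$ preserves the interval, and the maximum principle gives
\[
|P(z)|\leq C\log M\,\exp\big(k\,\mathcal G(z)+k\,\mathcal G(M^3/z)\big).
\]
Since $\mathcal G(z)\leq CM^{-1}\operatorname{dist}(z,[M,M^2])^{1/2}$, the exponent is $O(kM^{-1/8})$ on the annulus $M^{5/4}\leq|z|\leq M^{7/4}$. By Cauchy's estimates on the two boundary circles, $P$ differs from its constant coefficient by $O(M^{-1/12}\log M)$ on $[M^{4/3},M^{5/3}]$. This is absurd, because $\log N$ varies by $\frac13\log M$ on this interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heat}]
Fix a small $T_1>0$ and set $\beta=\frac1{2T_1}$. By Lemmas \ref{outliers} and \ref{kernel}, we have $Z_N^{\rm h}(T_1)=e^{O(1)}c_{N,T_1}^{\,n}\int w_\beta\,dU$, where $w_\beta$ is the density (K). Proposition \ref{weak} and \eqref{barnes} give, for some constant $a$,
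\begin{equation}\label{anomaly}
\log Z_N^{\rm h}(T_1)=aN^2+\frac{n-m}{12}\log N+O(1).
\end{equation}

Set $T_0=T_1/e^2$ and let $\delta\leq1$. Suppose that, for some arbitrarily large values of $M$, none of the functions $Z_N^{\rm h}$, $N\in[M,M^2]$, vanishes on $\{|T|>T_0,\ |\arg T|<\delta\}$. Then $h_N(y)=\log Z_N^{\rm h}(T_1e^y)$ is holomorphic on the half-strip $\{\Re y>-2,\ |\Im y|<\delta\}$. We have $|Z_N^{\rm h}(T)|\leq p_{N,\Re T}(1)^n$, which decreases with $\Re T$, so that $\Re h_N\leq CN^2$ by Lemma \ref{kernel}.

Let $L=\log\log M+O(1)$ be the least integer such that $T_1e^L\geq K\log M$. Starting from \eqref{anomaly} and applying the Borel--Carath\'eodory inequality along a chain of $O(L)$ discs, we get $|h_N|\leq C^LN^2\leq M^5$ on the $\frac\delta2$-neighbourhood of $[0,L+1]$. Let $g$ be any holomorphic function bounded by $M^5$ on this neighbourhood. Applying \eqref{twoconstants} to $g/M^5$ on $L$ successive pairs of unit intervals, we find
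\[
|g(0)|\leq M^5\Big(\sup_{[L,L+1]}|g|\Big)^{\theta^L}.
\]
Here $\theta^L\geq(\log M)^{-\alpha}$, for some $\alpha$ which does not depend on $M$.

Take $k=\lceil(\log M)^{\alpha+2}\rceil$. Let $(c_N)_{M\leq N\leq M^2}$ be such that $\sum|c_N|\leq1$ and $\sum c_NP(N)=0$ for all $P\in\mathcal L_k$, and set $g=\sum c_Nh_N$. By Lemma \ref{largeT}, $|g|\leq C2^{-k}$ on $[L,L+1]$, so that $|g(0)|\leq1$ if $M$ is large. By duality, the sequence $(h_N(0))_{M\leq N\leq M^2}$ lies within uniform distance $1$ of $\mathcal L_k$. Since $n>m$, this and \eqref{anomaly} contradict Lemma \ref{laurent}.
\end{proof}

\end{document}
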